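\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Ran}{Range}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mA}{\mathcal{A}}
\renewcommand{\a}{\alpha}
\renewcommand{\k}{\kappa}
\renewcommand{\d}{\delta}

\begin{document}
\title[Y-shaped waves for the Benney--Luke equation]
{Resonant Y-shaped travelling waves for the Benney--Luke equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

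\begin{abstract}
The Benney--Luke equation is an isotropic model of shallow water waves
that reduces to the KP-II equation for small, nearly unidirectional
waves. We prove that the resonant Y-solitons of the KP-II equation
continue to exact, locally unique travelling waves of the Benney--Luke
equation. Outside a wedge behind the junction, these waves converge
exponentially to three line solitary waves. Inside the wedge they carry
a small wake, which we show to be nontrivial unless the two parameters
of the model satisfy one linear relation.

We also determine the first correction to Miles's resonance condition.
In particular, two equal waves produce a stem that is amplified by a
factor strictly less than four.
\end{abstract}
\maketitle

\section{Introduction}
The Benney--Luke equation
\begin{equation}\label{eq:BL}
\pd_t^2\Phi-\Delta\Phi+a\Delta^2\Phi-b\Delta\pd_t^2\Phi
+(\pd_t\Phi)\Delta\Phi+\pd_t|\nabla\Phi|^2=0\,,\qquad (X,Y)\in\R^2,
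\end{equation}
describes the velocity potential of long three-dimensional water waves.
It was derived in \cite{BL} for gravity waves, with $a=1/6$ and $b=1/2$.
See \cite{PQ} for the two-parameter form. When the surface tension is
weak, we have $0<a<b$, and \eqref{eq:BL} has line solitary waves of every
speed greater than $1$. Mizumachi and Shimabukuro \cite{MS1,MS2} proved
that the small ones are stable. Small waves travelling in nearly one
direction are approximately governed by the KP-II equation
\begin{equation}\label{eq:KP}
\pd_x(4\pd_tu+\pd_x^3u+3\pd_x(u^2))+3\pd_y^2u=0\,.
\end{equation}
This approximation is integrable, whereas no Lax pair is known for
\eqref{eq:BL}.

Miles \cite{Miles} discovered that three line solitons can meet in a
steady Y-shaped junction. Their amplitudes then satisfy
\begin{equation}\label{eq:Miles}
\sqrt{A_2}=\sqrt{A_1}+\sqrt{A_3}\,,
\end{equation}
so that two equal waves create a stem four times as high. This is the
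accepted explanation of the Mach reflection of solitary waves.
Computations and experiments give smaller factors \cite{Fu,Ta,LYK}, and
formal higher order corrections are discussed in \cite{KY}. For
\eqref{eq:BL}, such patterns have been studied asymptotically and
numerically in \cite{AC,GBK}. Their modulation theory is developed in
\cite{RHB,WH}.

The rigorous theory of these junctions concerns the integrable equation.
Mizumachi \cite{Miz26} recently proved that the Y-solitons of
\eqref{eq:KP} are spectrally stable in an exponentially weighted space.
See \cite{Wu} for inverse scattering around multi-line solitons and
\cite{Pom} for their B\"acklund transforms. These works start from
explicit solutions. They leave open whether a resonant junction exists at
all once integrability is lost, and we know of no non-integrable wave
model for which this had been proved.

In this paper we construct Y-shaped travelling waves of \eqref{eq:BL} on
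the whole plane, and we correct \eqref{eq:Miles} to the next order.
Solutions with several ends are familiar for elliptic equations
\cite{DKPW,Mal}, and we borrow from that theory the idea of treating the
ends as unknowns. The steady form of \eqref{eq:BL} is not elliptic,
however. The junction radiates, and the radiation fills a wedge behind
it. An exponential weight as in \cite{PW,Miz26} selects the solution with
no waves ahead, but it allows exponential growth in the wedge, so a
nonlinear iteration does not close in the weighted space.

We therefore use two estimates together. The first is an inverse for the
linearized operator in a weighted space. We obtain it for the KP-II
equation from the linearized Miura transformations of
\cite[Section~5]{Miz26}, and we transfer it to \eqref{eq:BL} by the norm
convergence of Fourier multipliers, as in \cite{FP}. The second is an
unweighted bound for the wake. It comes from a virial identity in the
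spirit of \cite{Kato,dBM}, which says that the momentum flux through the
boundary of a wedge is positive. We cut the nonlinearity off behind the
junction and move the cutoff downstream one step at a time. The flux
bound keeps the constants from deteriorating.

Section~\ref{sec:main} introduces the line solitary waves and the
Y-soliton and ends with the main results. In Section~\ref{sec:free} we
estimate the constant coefficient part of the equation. In
Section~\ref{sec:lin} we invert the linearized operator modulo three
parameters. The two theorems are proved in Sections~\ref{sec:proof1} and
\ref{sec:proof2}. Two computations are deferred to the appendices.

\section{Line solitary waves and the Y-soliton}\label{sec:main}
We assume throughout that $0<a\le 9b/10$. For small $\d>0$, let
\[
c=\sqrt{1+4\d^2}\,,\qquad \epsilon=\frac{\d}{\sqrt{3(bc^2-a)}}\,,\qquad
m=\frac{a}{bc^2-a}\,,\qquad m_0=\frac a{b-a}\,.
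\]
The function
$\Phi=\frac{2\d^2}{3c\epsilon}\phi\bigl(\epsilon(X-ct),\epsilon\d Y\bigr)$
solves \eqref{eq:BL} if and only if $\phi(x,y)$ solves
\begin{equation}\label{eq:steady}
F_\d(\phi):=P_\d\phi+\nabla_\d\cdot G'(\nabla_\d\phi)=0\,,
\end{equation}
where $\nabla_\d=(\pd_x,\d\pd_y)$, $G(q)=q_1^3+q_1q_2^2$, $G'$ is the
gradient of $G$, and
\[
P_\d=(\pd_x^2+\d^2\pd_y^2)(\pd_x^2-m\d^2\pd_y^2)-12\pd_x^2+3\pd_y^2\,.
\]
For $\d=0$, \eqref{eq:steady} says that $\phi_x(x-3t,y)$ solves
\eqref{eq:KP}.

For $|s|<2$, \eqref{eq:steady} has the line solitary wave
$\varphi_{\d,s}(x-sy)$, where
\begin{equation}\label{eq:line}
\begin{gathered}
\varphi_{\d,s}(z)=-\frac{12-3s^2}{2(1+\d^2s^2)}
\int_z^\infty\sech^2(\ell z')\,dz'\,,\\
\ell^2=\frac{12-3s^2}{4(1+\d^2s^2)(1-m\d^2s^2)}\,.
\end{gathered}
\end{equation}
We measure its amplitude by
\begin{equation}\label{eq:amp}
A(s)=\max(-\pd_t\Phi)=\frac{\d^2(4-s^2)}{1+\d^2s^2}\,.
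\end{equation}
Its speed in the direction normal to the crest is $\sqrt{1+A(s)}$.

Fix $\lambda\in(-2,2)$, and let $\k_1<\k_2<\k_3$ be the roots of
$k^3-3k=\lambda$. They lie in $(-2,2)$ and their sum is zero. Let
\begin{gather*}
\theta_j=\k_jx+\k_j^2y\,,\qquad \tau=e^{\theta_1}+e^{\theta_2}+e^{\theta_3}\,,
\qquad v=\pd_x\log\tau\,,\\
\phi_\mY=2v-2\k_3\,,\qquad u_\mY=2v_x\,,\qquad z_j=x-\k_jy\,,\\
\gamma=(\k_2-\k_1)(\k_3-\k_2)\,,\qquad V=(\k_3-\k_1)\gamma\,.
\end{gather*}
Then $F_0(\phi_\mY)=0$, and $u_\mY$ is the Y-soliton. Every Y-soliton of
\eqref{eq:KP} has this form up to the symmetries of that equation. We have
\begin{equation}\label{eq:asym}
\begin{aligned}
\phi_\mY-\varphi_{0,\k_2}(z_2)
&=2\pd_x\log\Bigl(1+\frac{e^{\theta_2}}{e^{\theta_1}+e^{\theta_3}}\Bigr)\,,\\
\phi_\mY-\varphi_{0,\k_1}(z_1)-\varphi_{0,\k_3}(z_3)
&=-2\pd_x\log\Bigl(1+\frac{e^{\theta_1+\theta_3-\theta_2}}{\tau}\Bigr)\,.
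\end{aligned}
\end{equation}
Put $c_1=\min(\k_2-\k_1,\k_3-\k_2)$. The first expression and its
derivatives are $O(e^{-\gamma|y|-c_1|z_2|})$ for $y\ge0$, and the same is
true of the second for $y\le0$. Thus the $j$-th crest is the half line
$\{z_j=0,\ \sigma_jy>0\}$, where $(\sigma_1,\sigma_2,\sigma_3)=(-1,1,-1)$.
The second crest is the stem.

For $\d>0$ the crests have to be adjusted. For small $p\in\R^3$, let
\[
s_j=(1+p_1)\k_j+p_2\,,\qquad \Lambda_p(x,y)=(x-p_2y,(1+p_1)y)\,,
\]
so that $z_j\circ\Lambda_p=x-s_jy$. Let $\chi$ be a smooth nondecreasing
function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. With
$(d_1,d_2,d_3)=(p_3,0,0)$, define
\begin{equation}\label{eq:U}
U_{\d,p}=\phi_\mY+\sum_{j=1}^3\chi(\sigma_jy)
\bigl\{\varphi_{\d,s_j}(z_j-d_j)-\varphi_{0,\k_j}(z_j)\bigr\}\,.
\end{equation}
By \eqref{eq:asym}, the three ends of $U_{\d,p}\circ\Lambda_p$ are exact
line solitary waves of \eqref{eq:steady}.

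Fix $\nu$ with $\max_j|\k_j|<\nu<2$, and let $\rho=x+\nu\sqrt{1+y^2}$. For
$\a>0$, let $\mX^n=e^{-\a\rho}H^n(\R^2)$, $\mX=\mX^0$ and
$\mX^\infty=\bigcap_n\mX^n$. Put
\begin{gather*}
e(\psi)=\psi_x^2+\psi_y^2+\psi_{xx}^2+\d^2\psi_{xy}^2+\d^4\psi_{yy}^2\,,\\
\|\psi\|_\mH^2=\int_{\R^2}e^{2\a\rho}e(\psi)\,,\qquad
[\psi]^2=\sup_{r\in\R}\int_{\{r<\rho<r+1\}}e(\psi)\,,
\end{gather*}
and $\mH=\{\psi\in\mX\mid\|\psi\|_\mH<\infty\}$. The seminorm $[\psi]$
carries no weight, and it controls the wake. We can now state the results.

\begin{theorem}\label{thm:1}
Let $\lambda$ and $\nu$ be as above, and let $\a>0$ be sufficiently small.
There exist positive constants $\d_0$, $r_0$ and $C$ with the following
property. For every $\d\in(0,\d_0)$, there is exactly one pair
$(p,\psi)\in\R^3\times\mH$ with $|p|+[\psi]\le r_0$ such that
\[
\phi=(U_{\d,p}+\psi)\circ\Lambda_p
\]
solves \eqref{eq:steady} on $\R^2$. This solution is smooth, and
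\begin{equation}\label{eq:main}
|p|+[\psi]+\|\psi\|_{\mX^4}\le C\d^2\,.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:2}
For the solution of Theorem~\ref{thm:1}, let $A_j=A(s_j)$. Then
\begin{gather}
\label{eq:slopes}
s_j=\k_j+\frac{7(m_0+3)}{40}(\lambda-\k_j)\d^2+O(\d^4)\,,\\
\label{eq:law}
\sqrt{A_2}=\sqrt{A_1}+\sqrt{A_3}
-\frac{3(b+6a)}{40(b-a)}\sqrt{A_1A_2A_3}+O(\d^5)\,.
\end{gather}
On each curve $\{\rho=r\}$, the function $U_{\d,p}+\psi$ has limits as
$y\to\pm\infty$. They do not depend on $r$, and
\begin{equation}\label{eq:jump}
\lim_{y\to\infty}(U_{\d,p}+\psi)-\lim_{y\to-\infty}(U_{\d,p}+\psi)
=\frac{(b-14a)V}{20(b-a)}\d^2+O(\d^4)\,.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{eq:main}, $\psi$ and its derivatives up to order two are
$O(\d^2e^{-\a\rho})$. The number $\nu$ may be taken as close to $2$ as we
wish, and $\{x<-2|y|\}$ is the Mach wedge $\{X-ct<-\sqrt{c^2-1}\,|Y|\}$. So
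the solution satisfies the physical radiation condition.

If $b\ne14a$, then by \eqref{eq:jump} the integral of
$|\nabla(U_{\d,p}+\psi)|$ over $\{\rho=r\}$ stays bounded away from zero as
$r\to-\infty$. Hence the wave is not localized near its three crests. By
uniqueness, no other small choice of $(p,\psi)$ removes the wake.
\end{remark}

\begin{remark}
If $\lambda=0$, then $A_3=A_1+O(\d^6)$, and \eqref{eq:law} gives
\[
\frac{A_2}{A_1}=4-\frac{3(b+6a)}{5(b-a)}A_1+O(A_1^2)\,.
\]
For $a=1/6$ and $b=1/2$ this is $4-2.7A_1+O(A_1^2)$.
\end{remark}

\begin{remark}
We do not prove that these waves are stable, and we make no claim about
the Euler equations. The restriction $a\le9b/10$ is used only in
Lemma~\ref{lem:virial}. For gravity waves $b-a=1/3$, and the restriction
reads $a\le3$.
\end{remark}

\section{Estimates for the constant coefficient part}\label{sec:free}
From now on we work in the coordinates $\Lambda_p(x,y)$, in which the
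directions of the crests are fixed. This replaces $\pd_y$ by
\[
D=(1+p_1)\pd_y-p_2\pd_x\,.
\]
We write $F_{\d,p}$, $P$ and $\nabla=(\pd_x,\d D)$ for the resulting forms
of $F_\d$, $P_\d$ and $\nabla_\d$. Using $D$ in the definition of
$e(\psi)$ gives an equivalent quantity. We fix a small $\a$ and then take
$\d$ and $|p|$ small. Constants may depend on $a$, $b$, $\lambda$, $\nu$
and $\a$, but not on $\d$ or $p$ unless we say so. The operator
$\pd_x^{-1}=-\int_x^\infty$ is bounded on every $\mX^n$, and so
$\|\psi\|_\mX\le C\|\psi\|_\mH$.

\begin{lemma}\label{lem:virial}
Let $\omega=e^{2\a(x+\beta y)}$ with $|\beta|\le\nu$, or
$\omega=(1+e^{-2\a(\rho-r)})^{-1}$ with $r\in\R$. Then for real
$\psi\in C_0^\infty(\R^2)$,
\begin{equation}\label{eq:virial}
\int\omega_x\,e(\psi)\le C\int\omega\,\psi_x\,P\psi\,,
\end{equation}
where $C$ does not depend on $\beta$ and $r$.
\end{lemma}

\begin{proof}
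We have $|D\omega|\le\nu'\omega_x$ for some $\nu'<2$, and
$|\omega_{xxx}|\le4\a^2\omega_x$. The second derivatives of $\omega$ are
$O(\omega_x)$. Integration by parts gives
\begin{align*}
\int\omega\psi_x(\pd_x^4-12\pd_x^2+3D^2)\psi
&=\int\omega_x\bigl\{\tfrac32\psi_{xx}^2+6\psi_x^2+\tfrac32(D\psi)^2\bigr\}\\
&\qquad-\int\bigl\{3(D\omega)\psi_xD\psi+\tfrac12\omega_{xxx}\psi_x^2\bigr\}\,,
\end{align*}
and
\begin{align*}
\int\omega\psi_xD^2\psi_{xx}
&=\int\tfrac12\omega_x(D\psi_x)^2+(D\omega)\psi_{xx}D\psi_x
+(D\omega_x)\psi_xD\psi_x\,,\\
-\int\omega\psi_xD^4\psi
&=\int\tfrac12\omega_x(D^2\psi)^2-2(D\omega)D\psi_xD^2\psi
-(D^2\omega)\psi_xD^2\psi\,,\\
\int\omega_x(D\psi_x)^2
&=\int\omega_x\psi_{xx}D^2\psi+(D\omega_x)\psi_{xx}D\psi
-\omega_{xx}D\psi\,D\psi_x\,.
\end{align*}
Since $\nu'<2$ and $\a$ is small, the terms that contain only $\psi_x$ and
$D\psi$ form a positive definite quadratic form. Up to an error
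$O(\d)\int\omega_xe(\psi)$, the rest of $\int\omega\psi_xP\psi$ is
\[
\frac12\int\omega_x\bigl\{3\psi_{xx}^2+(1-m)\d^2(D\psi_x)^2
+m\d^4(D^2\psi)^2\bigr\}\,.
\]
If $m\le1$, this controls $\psi_{xx}$ and $\d^2D^2\psi$. If $1\le m\le9$,
the last identity replaces $(D\psi_x)^2$ by $\psi_{xx}D^2\psi$, and we
reach the same conclusion because $(m-1)^2<12m$. In both cases the last
identity then controls $\d D\psi_x$.
\end{proof}

\begin{lemma}\label{lem:inverse}
The operator $P$ is a bijection of $\mX^\infty$, and
\[
\|P^{-1}\nabla\cdot f\|_\mH\le C\|f\|_\mX\qquad\text{for $f\in\mX\times\mX$.}
\]
For fixed $\d$ and $f$, the function $P^{-1}\nabla\cdot f\in\mH$ is
continuous in $p$. The operator $K_{\d,p}=\nabla P^{-1}\nabla\cdot{}$ maps
$\mX^n$ to $\mX^{n+1/2}$, and to $\mX^{n+1}$ if $\d>0$. As an operator on
$\mX\times\mX$, it is norm continuous in $(\d,p)$, including at $\d=0$.
\end{lemma}

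\begin{proof}
Let $\hat P(\xi,\eta)$ be the symbol of $P$, where $\Im\xi=\a$ and
$|\Im\eta|\le\a\nu$. Put $\varpi=1+|\eta|+|\xi|^2+\d^2|\eta|^2$. We apply
\eqref{eq:virial} with the exponential weights to the real and imaginary
parts of a test function. The Plancherel theorem then gives
$\varpi^2\le C|\xi||\hat P|$, and hence
\[
|\hat P|\ge C^{-1}\varpi^{3/2}\,.
\]
The space $\mX$ is the intersection of the two spaces
$e^{-\a(x\pm\nu y)}L^2$. By the Paley--Wiener theorem, a bounded multiplier
that is analytic in $|\Im\eta|<\a\nu$ acts on $\mX$, with norm at most a
constant times its supremum. The symbol of $\nabla$ is $O(\varpi^{1/2})$.
So the symbol of $P^{-1}\nabla\cdot{}$ is $O(\varpi^{-1})$, and that of
$K_{\d,p}$ is $O(\varpi^{-1/2})$. These symbols are continuous in $(\d,p)$,
locally uniformly in $(\xi,\eta)$, and $\varpi^{-1/2}$ tends to zero at
infinity uniformly in $\d$. All the assertions follow.
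\end{proof}

For $N\ge0$, let $\chi_N=\chi(\rho+N)$, and let $[\psi]_N$ be defined like
$[\psi]$ with the supremum restricted to $r\ge-N-10$. Put $\chi_\infty=1$
and $[\psi]_\infty=[\psi]$. Clearly,
\begin{equation}\label{eq:cut}
[\psi]_N\le Ce^{\a N}\|\psi\|_\mH\,.
\end{equation}

\begin{lemma}\label{lem:product}
If $Q$ is a unit square and $2Q$ is its double, then
\begin{equation}\label{eq:L4}
\|\nabla\psi\|_{L^4(Q)}^2\le C\int_{2Q}e(\psi)\,.
\end{equation}
Consequently, with constants independent of $N$,
\begin{gather}
\label{eq:lip}
\|\chi_N\{G'(\nabla\psi)-G'(\nabla\tilde\psi)\}\|_\mX
\le C([\psi]_N+[\tilde\psi]_N)\|\psi-\tilde\psi\|_\mH\quad(N\le\infty)\,,\\
\label{eq:step}
\|(\chi_{N+1}-\chi_N)G'(\nabla\psi)\|_\mX\le Ce^{-\a N}[\psi]^2\,,\\
\label{eq:cubic}
\int_{\{r<\rho<r+1\}}|\nabla\psi|^3\le C[\psi]_N^3\qquad(r\ge-N-1)\,.
\end{gather}
\end{lemma}

\begin{proof}
Subtract from $\psi$ its mean over $2Q$, multiply by a cutoff function,
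and call the result $f$. With $\varpi$ evaluated at real $(\xi,\eta)$, the
Poincar\'e inequality gives
$\|\varpi\hat f\|_{L^2}^2\le C\int_{2Q}e(\psi)$. By the Hausdorff--Young
inequality,
\[
\|\nabla f\|_{L^4}\le C\|\varpi^{1/2}\hat f\|_{L^{4/3}}
\le C\|(1+|\eta|+\xi^2)^{-1/2}\|_{L^4}\|\varpi\hat f\|_{L^2}\,.
\]
This proves \eqref{eq:L4}. Since $G'$ is quadratic, the other estimates
follow by summing over unit squares.
\end{proof}

\section{The linearized operator around a Y-soliton}\label{sec:lin}
The linearization of $F_{\d,p}$ at $U=U_{\d,p}$ is
\[
\mL_{\d,p}=P+\nabla\cdot W\nabla\,,\qquad W=G''(\nabla U)\,.
\]
It is formally symmetric. At $(\d,p)=(0,0)$ it reduces to
$\mL=P_0+6\pd_x(u_\mY\pd_x\,\cdot\,)$.

\begin{proposition}\label{prop:index}
The operator $\mL$ is injective on $\mX^\infty$, and its range has
codimension three.
\end{proposition}

We write the problem as a system for $(u,w)=(\psi_x,\psi_y)$. With
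$u_+=u_\mY$ and $u_-=0$, let
\[
L_\pm(u,w)=\bigl(u_y-w_x\,,\ w_y+(\tfrac13u_{xx}-4u+2u_\pm u)_x\bigr)\,.
\]
Since $\pd_x$ is a bijection of $\mX^\infty$, the kernel and cokernel of
$L_+$ on $\mX^\infty\times\mX^\infty$ are isomorphic to those of $\mL$. In
the same way, $L_-$ is bijective by Lemma~\ref{lem:inverse}. Let
\begin{gather*}
n(h,g)=-\tfrac13h_{xx}-(4v^2-4+2v_x)h-2vg\,,\\
L(h,g)=\bigl(h_y-(2vh+g)_x\,,\ g_y-\pd_xn(h,g)\bigr)\,,\\
M_\pm(h,g)=\bigl(g\pm h_x\,,\ n(h,g)\pm(2vh+g)_x\bigr)\,,\\
\mB=\pd_x^2+3\pd_x(v\,\cdot\,)+3(v^2-1)\,,\qquad
k_j=\pd_x(e^{\theta_j}/\tau)\,.
\end{gather*}
The operators $\mB$ and $\mB^*$ are constant multiples of $A_2(0)$ and
$A_4(0)$ in \cite{Miz26}. The next lemma is proved in
Appendix~\ref{ap:Miura}.

\begin{lemma}\label{lem:Miura}
\begin{itemize}
\item[(i)] $L_\pm M_\pm=M_\pm L$.
\item[(ii)] $M_-(h,g)=(u,w)$ if and only if $g=u+h_x$ and
$\mB h=-\frac34(w+2vu+u_x)$. Likewise, $M_+(h,g)=(u,w)$ if and only if
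$g=u-h_x$ and $\mB^*h=-\frac34(w+2vu-u_x)$.
\item[(iii)] $\mB k_j=0$, $L(k_j,\pd_xk_j)=0$ and $\mL k_j=0$.
\item[(iv)] The functionals $\Omega_j(u,w)=\int_\R(w+2vu-u_x)k_j\,dx$
satisfy $\Omega_jL_+=\frac{d}{dy}\Omega_j$ on $\mX^\infty\times\mX^\infty$.
\end{itemize}
\end{lemma}

We factor $\mB$. Let
$\tilde\tau=(\k_3-\k_1)e^{\theta_1}+(\k_3-\k_2)e^{\theta_2}$. Since
\[
\Wr(k_3,k_1)=\tau^{-3}\Wr(\tau,e^{\theta_3},e^{\theta_1})
=V\tau^{-3}e^{\theta_1+\theta_2+\theta_3}\,,
\]
the functions
\[
k^{(1)}=k_3=\frac{e^{\theta_3}\tilde\tau}{\tau^2}\,,\qquad
k^{(2)}=\frac{\Wr(k_3,k_1)}{k_3}=\frac{Ve^{\theta_1+\theta_2}}{\tau\tilde\tau}
\]
are positive. With $\beta_i=-\pd_x\log k^{(i)}$, we have
\[
\mB=(\pd_x+\beta_2)(\pd_x+\beta_1)\,,\qquad (\pd_x+\beta_1)k_1=k^{(2)}\,.
\]
Let $\xi_1=\max(\k_1y,\k_2y)$, $\xi_2=\min(\k_2y,\k_3y)$, $\gamma_1=0$ and
$\gamma_2=\gamma\max(y,0)$. Let $\mW_i^\pm$ be the space of smooth
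functions $f(y)$ such that
\[
e^{\a(\xi_i+\nu|y|)\pm\gamma_i}f^{(l)}\in L^2(\R)\qquad\text{for all $l\ge0$.}
\]

\begin{lemma}\label{lem:ode}
Let $i=1,2$.
\begin{itemize}
\item[(i)] $\pd_x+\beta_i$ maps $\mX^\infty$ onto itself, with kernel
$\{f(y)k^{(i)}\mid f\in\mW_i^-\}$.
\item[(ii)] The map $f\mapsto\int_\R fk^{(i)}\,dx$ sends $\mX^\infty$ onto
$\mW_i^+$. The operator $\pd_x-\beta_i$ is injective on $\mX^\infty$, and
its range is the kernel of this map.
\end{itemize}
\end{lemma}
This lemma is proved in Appendix~\ref{ap:ode}.

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Suppose that a linear map preserves a finite chain of subspaces and is
injective on each successive quotient. By the snake lemma it is injective,
and the codimension of its range is the sum of the codimensions on the
quotients. We apply this fact twice.

The weights of $\mW_1^\pm$ and $\mW_2^+$ grow exponentially at both ends.
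On these spaces $d/dy$ is injective, and its range $\{f\mid\int f=0\}$ has
codimension one. For small $\a$, the weight of $\mW_2^-$ grows as
$y\to-\infty$ and decays as $y\to\infty$. On this space $d/dy$ is
bijective, with inverse $\int_{-\infty}^y$.

We first consider $L$. By Lemmas~\ref{lem:Miura} and \ref{lem:ode}, $M_-$
is onto. Its kernel consists of the pairs $(h,h_x)$ with
$h=f_1(y)k_1+f_3(y)k_3\in\mX^\infty$, and $L$ acts there by differentiating
$f_1$ and $f_3$. The subspace $\{f_1=0\}$ of this kernel is isomorphic to
$\mW_1^-$. The quotient of the kernel by this subspace is isomorphic to
$\mW_2^-$, because $(\pd_x+\beta_1)h=f_1k^{(2)}$ and $\pd_x+\beta_1$ is
onto. On the quotient by $\ker M_-$, the map $L$ acts as the bijection
$L_-$. Hence $L$ is injective, and its range has codimension $1+0+0=1$.

Next we consider $L_+$. Since $\mB^*=(\pd_x-\beta_1)(\pd_x-\beta_2)$, the
map $M_+$ is injective. By Lemma~\ref{lem:ode}(ii), $\Omega_3$ maps onto
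$\mW_1^+$, and $(u,w)\in\ker\Omega_3$ if and only if
$w+2vu-u_x=(\pd_x-\beta_1)f$ for some $f\in\mX^\infty$. In that case
$\Omega_1(u,w)=-\int fk^{(2)}dx$. Therefore $\Omega_1$ maps $\ker\Omega_3$
onto $\mW_2^+$, with kernel $\Ran M_+$. We have obtained the chain
\[
0\subset\Ran M_+\subset\ker\Omega_3\subset\mX^\infty\times\mX^\infty\,.
\]
By Lemma~\ref{lem:Miura}, $L_+$ acts on its successive quotients as $L$, as
$d/dy$ on $\mW_2^+$, and as $d/dy$ on $\mW_1^+$. So $L_+$ is injective, and
its range has codimension three.
\end{proof}

We now show that the three parameters $p_i$ make up for the cokernel. Let
$R=F_{\d,p}(U_{\d,p})$. For a small $c_0>0$ depending only on $\lambda$,
let $\mE$ be the space of functions
\[
f=f^0(x,y)+\chi(-x)\pd_yf^1(y)\,,
\]
where $f^0$ and all its derivatives are $O(e^{-c_0(|x|+|y|)})$, and $f^1$
is smooth and supported in $[-1,1]$. Put
$|f|_\mE=\sup e^{c_0(|x|+|y|)}|f^0|+\|f^1\|_{C^1}$. If $2\a<c_0$, then
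$\mE\subset\mX^\infty$.

For $|y|\ge1$, the residual $R$ comes only from the errors in
\eqref{eq:asym} and from the product of two different solitary waves. As
$x\to-\infty$, $U$ converges exponentially to a function $J(y)$ that is
constant on each side of $[-1,1]$, and $F_{\d,p}(J)=PJ$. Hence $R$ is a
smooth function of $(\d^2,p)$ with values in $\mE$. It vanishes at the
origin, and we write
\begin{equation}\label{eq:R}
R=\dot R+O(\d^4+|p|^2)\,,\qquad \dot R=\d^2R_0+\sum_{i=1}^3p_iR_i\,.
\end{equation}

Let $\ell_j=\frac12\sqrt{12-3\k_j^2}$. Then $2\ell_j$ is the distance
between the two roots other than $\k_j$, so that
$\sigma_j\ell_j=-V/(6\k_j^2-6)$. Summing the residues of
$k^l/(k^3-3k-\lambda)$, we obtain
\begin{equation}\label{eq:moments}
-\frac2V\sum_j\sigma_j\ell_j\k_j^l=0,\ 0,\ 1,\ 0,\ 3,\ \lambda,\ 9
\qquad\text{for $l=0,\dots,6$.}
\end{equation}

\begin{lemma}\label{lem:pairing}
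Let $Z_1=\pd_y\phi_\mY$, $Z_2=\pd_x\phi_\mY$,
$Z_3=\pd_\lambda(2v-2\k_1)$ and $m_1=(m_0+3)/2$. Then
\begin{equation}\label{eq:pairing}
\begin{gathered}
\int\dot RZ_1=48V\Bigl(p_1+\frac{7m_1}{20}\d^2\Bigr)\,,\qquad
\int\dot RZ_2=-24V\Bigl(p_2-\frac{7m_1}{20}\lambda\d^2\Bigr)\,,\\
\int R_3Z_3=-16\ell_1\,.
\end{gathered}
\end{equation}
Moreover, $R_1$, $R_2$ and $R_3$ span a complement of $\mL\mX^\infty$ in
$\mX^\infty$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:steady} is the Euler--Lagrange equation of
\[
\mA=\tfrac12\phi_{xx}^2+\tfrac{1-m}2\d^2\phi_{xy}^2-\tfrac m2\d^4\phi_{yy}^2
+6\phi_x^2-\tfrac32\phi_y^2-G(\nabla_\d\phi)\,.
\]
Let $(Z,\iota)$ be $(\phi_x,0)$ or $(\phi_y,1)$. For any smooth $\phi$, we
have $ZF_\d(\phi)=\pd_xT^1+\pd_yT^2$, where
\[
T^2=\iota\mA-Z(\mA_{\phi_y}-\pd_x\mA_{\phi_{xy}}-\pd_y\mA_{\phi_{yy}})
-Z_y\mA_{\phi_{yy}}\,.
\]
Both $T^1$ and $T^2$ are at least quadratic in the derivatives of $\phi$.
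The action of a line solitary wave is
\[
S_\d(s):=\int_\R\mA\bigl(\varphi_{\d,s}(x-sy)\bigr)\,dx
=\frac2{15}(12-3s^2)^{5/2}\frac{(1-m\d^2s^2)^{1/2}}{(1+\d^2s^2)^{3/2}}\,.
\]
The profile $\varphi_{\d,s}'$ is a critical point of this integral, so it
may be kept fixed when we differentiate in $s$. This gives
\[
S_\d'(s)=-\int_\R(\phi_x\mA_{\phi_y}+\phi_{xx}\mA_{\phi_{xy}}
+2\phi_{xy}\mA_{\phi_{yy}})\,dx\,.
\]
Thus, for a line solitary wave, $\int T^2dx$ equals $S_\d'(s)$ if
$\iota=0$ and $S_\d(s)-sS_\d'(s)$ if $\iota=1$.

Take $\phi=U_{\d,p}\circ\Lambda_p$ and linearize the divergence identity in
$(\d^2,p)$. Each term now contains a derivative of $\phi_\mY$, and so decays
exponentially away from the crests. Integrating over $\R^2$ and using
\eqref{eq:asym}, we find that $\int\dot RZ_1$ and $\int\dot RZ_2$ are the
linear parts of
\[
\sum_j\sigma_j\{S_\d(s_j)-s_jS_\d'(s_j)\}\qquad\text{and}\qquad
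\sum_j\sigma_jS_\d'(s_j)\,,
\]
respectively. We have $S_\d=(1-m_1\d^2s^2)S_0+O(\d^4)$. With
$\ell=\frac12\sqrt{12-3s^2}$,
\begin{gather*}
S_0''=48\ell(s^2-1)\,,\qquad (s^2S_0)'=\tfrac{12}5\ell s(4-s^2)(8-7s^2)\,,\\
s(s^2S_0)'-s^2S_0=\tfrac{24}5\ell s^2(4-s^2)(2-3s^2)\,.
\end{gather*}
Substituting $s_j-\k_j=p_1\k_j+p_2$ and using \eqref{eq:moments}, we obtain
the first two formulas in \eqref{eq:pairing}.

The equation $F_0=0$ does not involve $\lambda$, and it is invariant under
translations and the addition of constants. Hence $\mL Z_i=0$. Let
$\Psi=\varphi_{0,\k_1}(z_1)$. Then $R_3=-\mL(\chi(-y)\Psi_x)$, and Green's
formula gives
\begin{align*}
\int R_3Z_3
&=3\lim_{y\to-\infty}\int_\R(\Psi_{xy}Z_3-\Psi_x\pd_yZ_3)\,dx\\
&=-3\lim_{y\to-\infty}\int_\R(\Psi_y\pd_xZ_3+\Psi_x\pd_yZ_3)\,dx\,.
\end{align*}
By \eqref{eq:asym}, we may replace $Z_3$ by $\pd_\lambda\Psi$ in the last
limit. Since $3\int\Psi_x\Psi_y\,dx=S_0'(\k_1)$ and
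$d\k_1/d\lambda=1/(3\k_1^2-3)$, the result is $-16\ell_1$.

Finally, each $Z_i$ grows at most linearly and decays exponentially to the
left of the line $x=\xi_2(y)$. Since $\nu>\max|\k_j|$, $Z_i$ and its
derivatives belong to $e^{\a\rho}L^2$. Thus $Z_i$ annihilates
$\mL\mX^\infty$. By \eqref{eq:pairing}, the matrix
$(\int R_iZ_j)_{1\le i,j\le3}$ is triangular and invertible. The last
assertion now follows from Proposition~\ref{prop:index}.
\end{proof}

\begin{proposition}\label{prop:inverse}
Let $\d$ and $|p|$ be sufficiently small. For every $f\in\mX\times\mX$,
there is a unique $(\psi,\mu)\in\mH\times\R^3$ such that
\begin{equation}\label{eq:aug}
\mL_{\d,p}\psi=\nabla\cdot f+\sum_{i=1}^3\mu_iR_i\,.
\end{equation}
It satisfies $\|\psi\|_\mH+|\mu|\le C\|f\|_\mX$. For fixed $\d$ and $f$, it
depends continuously on $p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:inverse}, the solutions of \eqref{eq:aug} are exactly the
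functions $\psi=P^{-1}\nabla\cdot g$ with
\[
\mathcal T_{\d,p}(g,\mu):=g+WK_{\d,p}\,g-\sum_i\mu_i(\pd_x^{-1}R_i,0)=f\,.
\]
The directions of the crests of $U_{\d,p}$ do not depend on $(\d,p)$, so
$W$ is continuous in $L^\infty$. Hence $\mathcal T_{\d,p}$ is norm
continuous, and it suffices to prove that $\mathcal T_{0,0}$ is bijective.

The operator $\mathcal T_{0,0}$ is the identity on the second component of
$g$. On the first component it is
\[
(g_1,\mu)\mapsto Tg_1-\sum_i\mu_i\pd_x^{-1}R_i\,,\qquad
T=1+6u_\mY K\,,\qquad K=\pd_x^2P_0^{-1}\,.
\]
We have $\mL P_0^{-1}\pd_x=\pd_xT$. By Proposition~\ref{prop:index} and
Lemma~\ref{lem:pairing}, this map is a bijection from
$\mX^\infty\times\R^3$ to $\mX^\infty$. Since $K$ gains half a derivative,
$Tg_1\in\mX^\infty$ implies $g_1\in\mX^\infty$. This proves injectivity on
$\mX\times\R^3$.

Let $\mathcal J$ be a compactly supported mollifier at a small scale. The
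symbol of $K$ vanishes at infinity, so $\|K(1-\mathcal J)\|$ is small. Thus
$T=T_1+T_2$, where $T_1$ is invertible on $\mX$ and
$T_2=6u_\mY K\mathcal J$ maps $\mX$ into $\mX^\infty$. Any $f_1\in\mX$
equals $TT_1^{-1}f_1-T_2T_1^{-1}f_1$, and surjectivity follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}
Since $G'$ is quadratic,
\begin{equation}\label{eq:expand}
F_{\d,p}(U+\psi)=R+\mL_{\d,p}\psi+\nabla\cdot G'(\nabla\psi)\,.
\end{equation}
We begin with the estimate of the wake. Let $\d>0$.

\begin{lemma}\label{lem:wake}
Let $N<\infty$. Suppose that $\psi\in\mH$, $f\in\mE$ and
\[
\mL_{\d,p}\psi+\nabla\cdot\{\chi_NG'(\nabla\psi)\}=f\,.
\]
Then $[\psi]^2\le C(\|\psi\|_\mH^2+|f|_\mE^2+[\psi]_N^3)$, where $C$ does
not depend on $N$.
\end{lemma}

\begin{proof}
Let $\omega=(1+e^{-2\a(\rho-r)})^{-1}$ and $I=\int\omega_xe(\psi)$. It
suffices to bound $I$ uniformly in $r$. Note that $0<\omega<1$, that
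$\int\omega_x\,dx=1$, and that $\omega\le e^{2\a(\rho-r)}$.

By \eqref{eq:cut} and \eqref{eq:lip}, $P\psi=\nabla\cdot g$ for some
$g\in\mX\times\mX$. Mollifying $\psi$, we see that \eqref{eq:virial} holds
with $-\int g\cdot\nabla(\omega\psi_x)$ on the right. Therefore
$I\le C(I_1+I_2+I_3)$, where
\begin{align*}
I_1&=\int W\nabla\psi\cdot\nabla(\omega\psi_x)
=\int\psi_x\,W\nabla\psi\cdot\nabla\omega
-\tfrac12\pd_x(\omega W)\nabla\psi\cdot\nabla\psi\,,\\
I_2&=\int\chi_NG'(\nabla\psi)\cdot\nabla(\omega\psi_x)
=\int\chi_N\psi_x\,G'(\nabla\psi)\cdot\nabla\omega
-\pd_x(\chi_N\omega)G(\nabla\psi)\,,\\
I_3&=\int\omega\psi_xf\,.
\end{align*}

The matrix $W$ is linear in $(U_x,\d DU)$, and $DU$ is bounded. Since
$z_j\le\rho$, the function $U_x$ and its derivatives are
$O(e^{2\a\rho})$. Hence $|W|\le C(\d+e^{2\a\rho})$ and
$|W_x|\le Ce^{2\a\rho}$. It follows that
\[
|I_1|\le C\d I+C\|\psi\|_\mH^2\,.
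\]

The integrand of $I_2$ is at most
$C(\chi_N\omega_x+\pd_x\chi_N)|\nabla\psi|^3$. The suprema of
$\omega_x+\pd_x\chi_N$ over the strips $\{l<\rho<l+1\}$, $l\in\mathbb Z$,
have a bounded sum. So \eqref{eq:cubic} gives $|I_2|\le C[\psi]_N^3$.

To estimate $I_3$, write $f=\tilde f+\pd_yf^1(y)$. Then
$\|e^{-\a\rho}\tilde f\|_{L^2}\le C|f|_\mE$. Since $f^1$ does not depend on
$x$,
\[
\int\omega\psi_x\pd_yf^1=\int(\omega_x\psi_y-\omega_y\psi_x)f^1\,.
\]
Thus $|I_3|\le C|f|_\mE(\|\psi\|_\mH+I^{1/2})$. For small $\d$, the terms
containing $I$ can be absorbed into the left side.
\end{proof}

Let $\tilde R=R-\sum_{i=1}^3p_iR_i$. If $|p|\le\d$, then
$|\tilde R|_\mE\le C\d^2$ by \eqref{eq:R}.

\begin{lemma}\label{lem:fixed}
Let $\d>0$ be small. For $|p|\le\d$ there is a solution
$(\psi,\mu)\in\mH\times\R^3$ of
\begin{equation}\label{eq:reduced}
\mL_{\d,p}\psi+\nabla\cdot G'(\nabla\psi)+\tilde R=\sum_i\mu_iR_i
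\end{equation}
that depends continuously on $p$ and satisfies
$\|\psi\|_\mH+[\psi]+|\mu|\le C\d^2$.
\end{lemma}

\begin{proof}
Let $(\Gamma_N\psi,\mu)$ be the solution of \eqref{eq:aug} with
\[
f=-(\pd_x^{-1}\tilde R,0)-\chi_NG'(\nabla\psi)\,.
\]
By Proposition~\ref{prop:inverse} and \eqref{eq:lip},
\begin{equation}\label{eq:contr}
\|\Gamma_N0\|_\mH\le C\d^2\,,\qquad
\|\Gamma_N\psi-\Gamma_N\tilde\psi\|_\mH
\le C([\psi]_N+[\tilde\psi]_N)\|\psi-\tilde\psi\|_\mH\,.
\end{equation}

Suppose that $N<\infty$, $\Gamma_N\psi=\psi$ and $[\psi]_N\le\d^{3/2}$.
Then \eqref{eq:contr} gives $\|\psi\|_\mH\le C\d^2$, and
Proposition~\ref{prop:inverse} gives $|\mu|\le C\d^2$. By
Lemma~\ref{lem:wake}, $[\psi]^2\le C(\d^4+\d^{9/2})$. Therefore
\begin{equation}\label{eq:apriori}
\|\psi\|_\mH+[\psi]+|\mu|\le C_*\d^2\,,
\end{equation}
with a constant $C_*$ independent of $N$.

We construct fixed points $\psi_N$ satisfying \eqref{eq:apriori} by
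induction on $N$. By \eqref{eq:cut} and \eqref{eq:contr}, $\Gamma_0$ is a
contraction of the ball $\|\psi\|_\mH\le\d^{7/4}$. This gives $\psi_0$.
Given $\psi_N$, consider the ball
\[
\|\psi-\psi_N\|_\mH\le\d^2e^{-\a N}\,.
\]
On this ball $[\psi]_{N+1}\le(C_*+C)\d^2$ by \eqref{eq:cut}. So
$\Gamma_{N+1}$ has Lipschitz constant $O(\d^2)$ there. By \eqref{eq:step},
\[
\|\Gamma_{N+1}\psi_N-\psi_N\|_\mH
=\|\Gamma_{N+1}\psi_N-\Gamma_N\psi_N\|_\mH\le CC_*^2\d^4e^{-\a N}\,.
\]
If $\d$ is small, independently of $N$, then $\Gamma_{N+1}$ has a fixed
point $\psi_{N+1}$ in the ball. Since $[\psi_{N+1}]_{N+1}\le\d^{3/2}$, it
satisfies \eqref{eq:apriori} with the same $C_*$.

The sequence $\psi_N$ converges in $\mH$. Its limit $\psi$ satisfies
$[\psi]\le C_*\d^2$. By \eqref{eq:lip} and dominated convergence,
$\Gamma_\infty\psi=\psi$, which is \eqref{eq:reduced}.

For two parameters $p$ and $p'$, \eqref{eq:contr} with $N=\infty$ gives
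\[
\|\psi(p')-\psi(p)\|_\mH
\le2\|\Gamma_\infty^{p'}\psi(p)-\Gamma_\infty^{p}\psi(p)\|_\mH\,.
\]
The right side tends to zero as $p'\to p$, by
Proposition~\ref{prop:inverse}. Hence $\psi$ is continuous in $p$, and so
is $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By \eqref{eq:expand} and \eqref{eq:reduced},
\[
F_{\d,p}(U+\psi)=\sum_i(p_i+\mu_i(p))R_i\,.
\]
The continuous map $p\mapsto-\mu(p)$ sends the ball $|p|\le\d$ into the
ball $|p|\le C\d^2$. By Brouwer's theorem it has a fixed point. This gives
a solution with $|p|+[\psi]+\|\psi\|_\mH\le C\d^2$.

Next we prove regularity. Let $q=\nabla\psi\in\mX^1$. Then
\begin{equation}\label{eq:q}
\psi=-P^{-1}\nabla\cdot\bigl\{(\pd_x^{-1}R,0)+Wq+G'(q)\bigr\}\,.
\end{equation}
We use the inequality
$\|G'(f)\|_{H^n}\le C_n\|f\|_{L^4}\|f\|_{H^{n,4}}$ of Kato and Ponce
\cite{KatoPonce}, localized to unit squares by a partition of unity. By
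\eqref{eq:L4}, $\|q\|_{L^4(Q)}\le C[\psi]$ for every $Q$. Since
$H^{1/2}\subset L^4$, it follows that $q\in\mX^n$ implies
$G'(q)\in\mX^{n-1/2}$ for $n\ge1$. Lemma~\ref{lem:inverse} then gives
$q\in\mX^{n+1/2}$. Hence $\psi\in\mX^\infty$.

Let $E=\sum_{i+j\le4}\|\pd_x^i\pd_y^j\psi\|_\mH$. The same inequality and
\eqref{eq:L4} give $\|G'(q)\|_{\mX^4}\le C[\psi]E$. Moreover,
$\|q\|_{\mX^{9/2}}\le CE$, so that
$\|q\|_{\mX^4}\le C\d^{2/9}E^{8/9}$ by interpolation. By \eqref{eq:q},
\[
E\le C(\d^2+\d^{2/9}E^{8/9}+\d^2E)\,.
\]
Thus $E\le C\d^2$, and \eqref{eq:main} follows.

Finally, let $(p',\psi')$ be another solution with $|p'|+[\psi']\le r_0$,
and write $\nabla'$ for the operator $\nabla$ associated with $p'$. By
\eqref{eq:expand},
\begin{multline*}
\mL_{\d,p'}(\psi-\psi')
+\nabla'\cdot\{G'(\nabla'\psi)-G'(\nabla'\psi')\}\\
=F_{\d,p'}(U_{\d,p'}+\psi)-F_{\d,p}(U_{\d,p}+\psi)\,.
\end{multline*}
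We have $\nabla=(1+O(|p-p'|))\nabla'$ with a constant matrix. By the
smoothness of $R$ and by \eqref{eq:main}, the right side therefore equals
$\sum_i(p_i'-p_i)R_i+\nabla'\cdot f$ with
$\|f\|_\mX\le C(r_0+\d^2)|p-p'|$. Proposition~\ref{prop:inverse} and
\eqref{eq:lip} give
\[
\|\psi-\psi'\|_\mH+|p-p'|\le C(r_0+\d^2)(\|\psi-\psi'\|_\mH+|p-p'|)\,.
\]
If $r_0$ and $\d_0$ are small, the two solutions coincide.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}
Let $i=1$ or $2$. The function $Z_i$ decays exponentially away from the
crests, and $\mL Z_i=0$. Since $|p|\le C\d^2$,
\[
\|e^{-\a\rho}\mL_{\d,p}Z_i\|_{L^2}
=\|e^{-\a\rho}(\mL_{\d,p}-\mL)Z_i\|_{L^2}\le C\d^2\,,
\qquad |\nabla Z_i|\le Ce^{2\a\rho}\,.
\]
Testing \eqref{eq:expand} with $Z_i$, we obtain
\[
\int RZ_i=-\int\psi\,\mL_{\d,p}Z_i+\int G'(\nabla\psi)\cdot\nabla Z_i
=O(\d^4)\,.
\]
By \eqref{eq:R} and \eqref{eq:pairing},
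\[
p_1=-\frac{7m_1}{20}\d^2+O(\d^4)\,,\qquad
p_2=\frac{7m_1}{20}\lambda\d^2+O(\d^4)\,.
\]
This is \eqref{eq:slopes}. Since $\lambda-\k_j=-\k_j(4-\k_j^2)$, it follows
that
\begin{equation}\label{eq:sqrt}
\sqrt{4-s_j^2}=\frac{2\ell_j}{\sqrt3}
\Bigl(1+\frac{7(m_0+3)}{40}\k_j^2\d^2\Bigr)+O(\d^4)\,.
\end{equation}
By \eqref{eq:amp}, \eqref{eq:sqrt} and \eqref{eq:moments},
\begin{align*}
\sum_j\sigma_j\sqrt{A_j}
&=\frac{2\d}{\sqrt3}\sum_j\sigma_j\ell_j
\Bigl(1+\frac{7m_0+1}{40}\k_j^2\d^2\Bigr)+O(\d^5)\\
&=-\frac{(7m_0+1)V}{40\sqrt3}\d^3+O(\d^5)\,.
\end{align*}
Since $V=8\ell_1\ell_2\ell_3$, we have
$\sqrt{A_1A_2A_3}=V\d^3/(3\sqrt3)+O(\d^5)$. This proves \eqref{eq:law}.

On the curve $\{\rho=r\}$ we have $\psi\to0$ as $|y|\to\infty$, because
$\psi\in\mX^2$. Also $z_j\to-\infty$ there. By \eqref{eq:asym} and
\eqref{eq:U}, the left side of \eqref{eq:jump} equals
$\sum_j\sigma_j\varphi_{\d,s_j}(-\infty)$. By \eqref{eq:line} and
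\eqref{eq:sqrt},
\begin{align*}
\varphi_{\d,s_j}(-\infty)
&=-2\sqrt{12-3s_j^2}\,\Bigl(\frac{1-m\d^2s_j^2}{1+\d^2s_j^2}\Bigr)^{1/2}\\
&=-4\ell_j\Bigl(1+\frac{1-13m_0}{40}\k_j^2\d^2\Bigr)+O(\d^4)\,.
\end{align*}
Using \eqref{eq:moments} once more, we obtain \eqref{eq:jump}. \qed

\appendix
\section{The Miura transformations}\label{ap:Miura}
We prove Lemma~\ref{lem:Miura}. For $(u,w)=(\phi_x,\phi_y)$, the equation
$F_0(\phi)=0$ becomes the good Boussinesq system
\begin{equation}\label{eq:GB}
u_y=w_x\,,\qquad w_y=(4u-\tfrac13u_{xx}-u^2)_x\,.
\end{equation}
The modified system below goes back to \cite{FG}. For arbitrary functions
$(v,\bar u)$, put
\[
\bar w=-\tfrac13v_{xx}-\tfrac43(v^3-3v-\lambda)-2\bar uv\,,
\]
and consider
\begin{equation}\label{eq:mGB}
v_y=(v^2+\bar u)_x\,,\qquad \bar u_y=\bar w_x\,.
\end{equation}
If the $y$-derivatives are computed from \eqref{eq:mGB}, then
\begin{align*}
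\bar w_y&=(4\bar u-\tfrac13\bar u_{xx}-\bar u^2-v_x^2)_x\,,\\
(v^2+\bar u)_y&=4v_x-\tfrac13v_{xxx}-2\bar uv_x\,.
\end{align*}
These identities say that both maps
\begin{equation}\label{eq:Miura}
(v,\bar u)\mapsto\bigl(\bar u\pm v_x\,,\ \bar w\pm(v^2+\bar u)_x\bigr)
\end{equation}
carry the vector field of \eqref{eq:mGB} to that of \eqref{eq:GB}.

Now let $v=\pd_x\log\sum_jC_je^{\theta_j}$ with constants $C_j>0$. Then
\begin{equation}\label{eq:Riccati}
v_y=(v^2+v_x)_x\,,\qquad v_{xx}+3vv_x+v^3-3v=\lambda\,.
\end{equation}
Thus $(v,v_x)$ solves \eqref{eq:mGB}, and its images under
\eqref{eq:Miura} are $(2v_x,2v_y)$ and $(0,0)$. At $C_j=1$, the operators
$L$, $L_\pm$ and $M_\pm$ are the linearizations of \eqref{eq:mGB},
\eqref{eq:GB} and \eqref{eq:Miura}. This proves (i). We obtain (ii) by
eliminating $g$. Since $\pd v/\pd C_j=k_j$ at $C_j=1$, (iii) follows by
differentiating \eqref{eq:Riccati}, \eqref{eq:mGB} and $F_0(2v)=0$.

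To prove (iv), let $\pi_j=e^{\theta_j}/\tau$. Then
$\pd_y\pi_j=\pd_xk_j+2vk_j$, so that
\[
\Omega_j(u,w)=\int_\R(u\,\pd_y\pi_j+wk_j)\,dx\,.
\]
Integrating $\mL k_j=0$ once in $x$ gives
$\pd_y^2\pi_j+\frac13\pd_x^3k_j-4\pd_xk_j+2u_\mY\pd_xk_j=0$. Now (iv)
follows by integration by parts. \qed

\section{Proof of Lemma~\ref{lem:ode}}\label{ap:ode}
Write $k=k^{(i)}$, $\xi=\xi_i$ and $\beta=\beta_i$. All derivatives of
$\log k$ of positive order are bounded, and
\begin{align*}
\log k^{(1)}&=-|\theta_3-\max(\theta_1,\theta_2)|+O(1)\,,\\
\log k^{(2)}&=\min(\theta_1,\theta_2)-\max_j\theta_j+O(1)\,.
\end{align*}
The piecewise linear function on the right has $x$-slope at least $c_1$ for
$x<\xi$ and at most $-c_1$ for $x>\xi$. Its value at $x=\xi$ is
$-\gamma_i$. Hence $k(\xi(y),y)$ is comparable to $e^{-\gamma_i(y)}$, and
\begin{equation}\label{eq:V}
\frac{k(x,y)}{k(x',y)}\le Ce^{-c_1|x-x'|}\qquad
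\text{if $x'$ lies between $\xi(y)$ and $x$.}
\end{equation}
These facts remain true after we smooth out the corner of $\xi$. Each
$y$-derivative of the quotient in \eqref{eq:V} costs at most a factor
$C(1+|x-x'|)$. We take $\a<c_1$.

A solution of $(\pd_x+\beta)h=f$ is
\[
h(x,y)=\int_{\xi(y)}^x\frac{k(x,y)}{k(x',y)}f(x',y)\,dx'\,.
\]
By \eqref{eq:V} and Young's inequality, $h\in\mX$. Its $y$-derivatives are
integrals of the same kind, plus boundary terms that decay exponentially in
$|x-\xi|$ and involve traces of derivatives of $f$ on $x=\xi(y)$. The
Sobolev inequality in $x$ controls these traces. The $x$-derivatives of $h$
are given by the equation. Thus $h\in\mX^\infty$.

The homogeneous solutions are $f(y)k$. The norm
$\|e^{\a x}k(\cdot,y)\|_{L^2}$ is comparable to $e^{\a\xi-\gamma_i}$, and
every derivative of $k$ is $O(k)$. So $f(y)k\in\mX^\infty$ if and only if
$f\in\mW_i^-$. This proves (i).

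The norm $\|e^{-\a x}k(\cdot,y)\|_{L^2}$ is comparable to
$e^{-\a\xi-\gamma_i}$. Hence $\int fk\,dx\in\mW_i^+$ for
$f\in\mX^\infty$. Every $g\in\mW_i^+$ is attained by
$f=g(y)\chi'(x-\xi(y))/k$.

The equation $(\pd_x-\beta)h=f$ means $(kh)_x=kf$. Its homogeneous
solutions are multiples of $1/k$, and they do not lie in $\mX$. If
$h\in\mX^\infty$, then $\int fk\,dx=0$. Conversely, if $\int fk\,dx=0$ for
all $y$, we put
\[
h=\frac1k\int_{-\infty}^xkf\,dx'=-\frac1k\int_x^\infty kf\,dx'\,.
\]
We use the first formula for $x\le\xi$ and the second for $x\ge\xi$. Then
\eqref{eq:V} shows as before that $h\in\mX^\infty$. This proves (ii). \qed

\end{document}
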